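\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A Sharp Pohozaev Inequality and Ground States of Scalar Field Equations on Manifolds with Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $-\Delta u=f(u)$ on a complete Riemannian manifold $M^n$ with nonnegative Ricci curvature. In $\R^n$ the theory for general $f$ rests on the Pohozaev identity, which comes from dilations and is not available on $M$. We prove that one half of the identity survives: if $f=F'$ is any continuous function and $u$ is any supersolution that is bounded below, then
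\[
\int_M\Big(\frac12|\nabla u|^2+F(u)-F(\inf u)\Big)^+\le\frac{n-1}{n}\int_M|\nabla u|^2 .
\]
For locally Lipschitz $f$, a nonconstant classical supersolution of finite energy gives equality exactly when $M=\R^n$ and it is a radially decreasing solution. Using this inequality, we extend the Berestycki--Lions existence theorem for ground states, with no Ambrosetti--Rabinowitz condition, to all such manifolds of dimension $n\ge3$ that are locally Euclidean at infinity.
\end{abstract}

\noindent{\it Keywords:} scalar field equations; ground states; Pohozaev inequality; Ricci curvature; rigidity

\section{Introduction}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$, without boundary. The scalar field equation
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in } M
\end{equation}
describes standing waves of Schr\"odinger and Klein--Gordon equations, critical nuclei in phase transitions, and the bounces through which a false vacuum decays, see \cite{BL,CGM,MR}. In these models $f$ changes sign and is usually far from a power. Setting $F(t)=\int_0^tf$, the action associated with \eqref{eq} is
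\[
S(u):=\int_M\Big(\frac12|\nabla u|^2-F(u)\Big).
\]
A {\bf ground state} is a solution that attains
\[
c(M):=\inf\big\{S(u):\ u\in H^1(M)\text{ is a positive solution of \eqref{eq}}\big\}.
\]

For $M=\R^n$ with $n\ge3$, Berestycki and Lions \cite{BL}, following Coleman, Glaser and Martin \cite{CGM}, obtained ground states under nearly necessary hypotheses. With $2^*=\frac{2n}{n-2}$, these read:
\begin{enumerate}
\item[$(F)$.] $f\in C([0,\infty))$, $F(\zeta)>0$ for some $\zeta>0$, and
\[
-\infty<\liminf_{t\searrow0}\frac{f(t)}t\le\limsup_{t\searrow0}\frac{f(t)}t<0,\qquad \lim_{t\to\infty}\frac{f(t)}{t^{2^*-1}}=0 .
\]
\end{enumerate}
We shall use their results in the following form, see \cite{BL} and, for the last item, \cite{JT1}.

\medskip
\noindent{\bf Theorem A.} {\em Let $M=\R^n$ with $n\ge3$, and assume $(F)$.
\begin{enumerate}
\item Every nonnegative solution $u\in H^1(\R^n)$ of \eqref{eq} satisfies the Pohozaev identity
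\begin{equation}\label{poh}
n\int_{\R^n}F(u)=\frac{n-2}2\int_{\R^n}|\nabla u|^2,\quad\text{that is,}\quad S(u)=\frac1n\int_{\R^n}|\nabla u|^2 .
\end{equation}
\item There is a radial nonincreasing ground state $Q\in C^2(\R^n)$, and both $Q$ and $\nabla Q$ decay exponentially.
\item The number $c_0:=c(\R^n)>0$ is the minimum of $\frac1n\int|\nabla u|^2$ over all nonnegative $u\in H^1(\R^n)\setminus\{0\}$ that satisfy \eqref{poh}.
\end{enumerate}}

Dilations enter every part of Theorem A. In particular, \eqref{poh} is the reason why the action of a solution controls its Dirichlet integral. On a manifold, an identity of Pohozaev type \cite{P} requires a conformal vector field, and in general there is none. Existence results on noncompact manifolds have accordingly been proved for pure powers \cite{CMMT,MS}, or under the Ambrosetti--Rabinowitz condition \cite{BFV}, which supplies the missing bound but excludes many functions satisfying $(F)$.

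When $\Ric\ge0$, much is known for powers. Gidas and Spruck \cite{GS} proved that $-\Delta u=u^q$ has no positive solution for $1<q<2^*-1$. For $q=2^*-1$, a positive solution with finite energy or suitable decay exists only on $\R^n$, see \cite{FMM,CM,CFP}. These proofs apply the Bochner formula to an auxiliary function adapted to the nonlinearity. We also refer to \cite{EGM} for recent comparison results on bounded domains under a Ricci lower bound. To our knowledge, two questions have remained open. Is there a substitute for \eqref{poh} that holds for arbitrary $f$ under the sole assumption $\Ric\ge0$? And does the existence theorem of Berestycki and Lions extend to curved manifolds of this kind?

Our first theorem answers the first question completely. It is stated in terms of
\[
P:=\frac12|\nabla u|^2+F(u).
\]

\begin{thm}\label{thm1}
Assume that $\Ric\ge0$ and $f\in C(\R)$. Let $u\in C(M)\cap H^1_{loc}(M)$ satisfy $-\Delta u\ge f(u)$ weakly in $M$, and suppose that $a:=\inf_Mu>-\infty$.
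\begin{enumerate}
\item[(i).] We have
\begin{equation}\label{main}
\int_M\big(P-F(a)\big)^+\le\frac{n-1}n\int_M|\nabla u|^2 .
\end{equation}
\item[(ii).] Suppose in addition that $f$ is locally Lipschitz, $u\in C^2(M)$ and $0<\int_M|\nabla u|^2<\infty$. Then equality holds in \eqref{main} if and only if $M$ is isometric to $\R^n$ and $u$ is a solution of \eqref{eq} that is radial and strictly decreasing about some point.
\end{enumerate}
\end{thm}

Here $M$ may be compact or noncompact. Nothing is assumed about its volume growth, about the decay of $u$, or about the sign and growth of $f$. Dropping the positive part in \eqref{main}, we obtain the Pohozaev inequality
\begin{equation}\label{pohM}
n\int_M\big(F(u)-F(a)\big)\le\frac{n-2}2\int_M|\nabla u|^2
\end{equation}
whenever both integrals converge. By (ii), a single solution that satisfies the Euclidean identity forces $M$ to be Euclidean. For $f(u)=u^{2^*-1}$ this is the finite energy case of \cite{CM,CFP}. In $\R^n$, it yields the radial symmetry of positive $H^1$ solutions for locally Lipschitz $f$ satisfying $(F)$, without moving planes \cite{GNN} or continuous rearrangements \cite{Br}. On a flat torus, it shows that \eqref{pohM} is strict for all nonconstant periodic solutions. Note also that Modica's estimate \cite{Mo} bounds $P$ pointwise by $\sup F$ for bounded solutions in $\R^n$. Inequality \eqref{main} measures instead by how much $P$ can exceed the value $F(a)$.

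The curvature assumption cannot be replaced by any negative lower bound. Indeed, on hyperbolic space of any curvature, $-\Delta u=u^q$ has a positive $H^1$ solution for $1<q<2^*-1$ by \cite{MS}, and this solution satisfies $\int F(u)=\frac1{q+1}\int|\nabla u|^2>\frac{n-2}{2n}\int|\nabla u|^2$.

\begin{ex}
Let $M$ be closed with $\Ric\ge0$, and let $u$ solve the stationary Cahn--Hilliard equation $-\eps\Delta u+\eps^{-1}W'(u)=\Lambda$, where $W$ is a double-well potential and $\Lambda>0$. Then \eqref{pohM} becomes
\[
\Lambda\int_M(u-a)\le\frac{n-2}{2n}\,\eps\int_M|\nabla u|^2+\frac1\eps\int_M\big(W(u)-W(a)\big).
\]
The formal limit as $\eps\to0$ is $H|\Omega|\le\frac{n-1}n|\partial\Omega|$, where $\partial\Omega$ has constant mean curvature $H$. Thus \eqref{pohM} is a Heintze--Karcher inequality \cite{HK,MoR} for diffuse interfaces, and it holds for each $\eps$ with no error term.
\end{ex}

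For the second question, solutions must be prevented from escaping to infinity. We use the hypothesis under which Mondino and Nardulli \cite{MN} proved the existence of isoperimetric regions:
\begin{enumerate}
\item[$(E)$.] $M$ is noncompact, and for all $R,\eps>0$ there is a compact set outside which every point $x$ admits a smooth embedding $\Theta:\{\xi\in\R^n:|\xi|<R\}\to M$ with $\Theta(0)=x$ and $|\Theta^*g-g_{\R^n}|\le\eps$.
\end{enumerate}

\begin{ex}
Assumption $(E)$ holds if the sectional curvature tends to zero and the injectivity radius tends to infinity at infinity. It therefore covers all asymptotically conical manifolds, such as the Ricci-flat ALE spaces. It also covers the paraboloid $\{x_{n+1}=|x|^2\}\subset\R^{n+1}$. For $n=3$ the paraboloid has quadratic volume growth, so that even the Sobolev inequality $\|u\|_{2^*}\le C\|\nabla u\|_2$ fails on it.
\end{ex}

\begin{thm}\label{thm2}
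Let $n\ge3$. Assume that $\Ric\ge0$ and that $(E)$ and $(F)$ hold. Then \eqref{eq} has a ground state, and
\[
0<c(M)\le c_0 .
\]
Moreover, $c(M)=c_0$ if and only if $M$ is isometric to $\R^n$.
\end{thm}

As in \cite{BL}, a positive solution still exists if the growth condition in $(F)$ is weakened to $\limsup_{t\to\infty}f(t)/t^{2^*-1}\le0$. One chooses $\zeta$ with $f(\zeta)>0$ and replaces $f$ by zero beyond its first zero in $(\zeta,\infty)$, if there is one. We make no existence claim when $(E)$ fails.

We now explain the proofs. The classical proof of \eqref{poh} multiplies the equation by $x\cdot\nabla u$. On $M$, the corresponding multiplier produces the full Hessian of the squared distance, which a Ricci bound does not control. We use the distance functions of all the level sets of $u$ instead.

In the first step we fix $x\in M$ and study
\begin{equation}\label{m}
m_x(r):=\min_{\overline B_r(x)}u,\qquad r\ge0 .
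\end{equation}
Taking extrema over balls is a familiar device in the theory of viscosity solutions and free boundaries, cf.\ \cite{Ca}. The function $m_x$ is semiconcave, and it satisfies an ordinary differential inequality that involves the mean curvature $H$ of the level set through a minimum point. Integrating it gives
\[
P(x)-F(a)\le\int_a^{u(x)}\big(|\nabla u|H\big)^+(y_t)\,dt,
\]
where $y_t$ is a point of $\{u=t\}$ closest to $x$. The right hand side no longer contains $f$.

In the second step we integrate in $x$. For each $t$ we sweep out $\{u>t\}$ by normal geodesics, as Montiel and Ros \cite{MoR} did for a single hypersurface. The Jacobian estimate of Heintze and Karcher \cite{HK} then cancels the factor $H$ exactly, and \eqref{main} follows. In the case of equality, the level sets are umbilic and parallel, which leads to part (ii).

In the third step we follow the scheme of Jeanjean and Tanaka \cite{JT2}. The monotonicity trick \cite{St,J} gives solutions of nearby equations with action below $c_0$, and \eqref{main} bounds them in $H^1(M)$. The positive part in \eqref{main} is important here, because it compensates for the lack of a Sobolev inequality.

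Section 2 contains the first two steps and proves Theorem \ref{thm1}(i). The equality case is analyzed in Section 3, and Theorem \ref{thm2} is proved in Section 4. We assume $\Ric\ge0$ from now on.

\section{$L^1$-estimates of the function $P$}
In this section we establish a local form of \eqref{main}, from which Theorem \ref{thm1}(i) follows. We begin with a function $u\in C^2(M)$. On the open set $\cO:=\{\nabla u\ne0\}$, put
\[
p:=|\nabla u|,\qquad \nu:=-\frac{\nabla u}p,\qquad \cA e:=\nabla_e\nu\ \ (e\perp\nu),\qquad H:=\tr\cA=\operatorname{div}\nu .
\]
Thus $\cA$ and $H$ are the shape operator and the mean curvature of the level sets, and
\begin{equation}\label{pH}
pH=\nabla^2u(\nu,\nu)-\Delta u .
\end{equation}
For $y\in\cO$, let $\gamma_y(s):=\exp_y(-s\nu(y))$. We define the $C^1$ map
\[
\Psi:\cO\times(0,\infty)\to M\times\R,\qquad \Psi(y,s):=\big(\gamma_y(s),u(y)\big),
\]
and the relatively closed set
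\[
Z:=\big\{(y,s)\in\cO\times(0,\infty):\ u\ge u(y)\ \text{ in }\overline B_s(\gamma_y(s))\big\}.
\]
The balls $\overline B_s(\gamma_y(s))$ increase with $s$. Hence $(y,s)\in Z$ exactly when $0<s\le\ell(y)$, for some $\ell(y)\in(0,\infty]$, and $\ell$ is upper semicontinuous. Finally, for a Borel set $D\subset M$ we set
\[
N_D(x,t):=\sum_{(y,s)\in Z,\ y\in D,\ \Psi(y,s)=(x,t)}(pH)^+(y).
\]

We next collect the elementary properties of $m=m_x$ from \eqref{m}. By completeness,
\begin{equation}\label{mv}
m(r)=\min_{v\in T_xM,\ |v|\le1}u\big(\exp_x(rv)\big).
\end{equation}
The second derivatives in $r$ of the functions on the right are locally bounded, uniformly in $v$. Therefore $m$ is nonincreasing and locally Lipschitz, and on each bounded interval $m(r)-Cr^2$ is concave for some $C$. We write $m'$ for the right derivative, so that $m'(0)=-|\nabla u(x)|$.

Call $r>0$ {\em regular} if $m'$ is differentiable at $r$ and $m'(r)<0$. At a regular $r$ the function $m$ has a second order Taylor expansion, and it takes the value $m(r)$ at no other point. Let $T_x$ be the set of these values. Since $m$ maps null sets, and also the set $\{m'=0\}$, to null sets, $T_x$ has full measure in the range of $m$. For $t=m(r)\in T_x$ we define
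\[
k_x(t):=m''(r)+f(t).
\]

\begin{lem}\label{lem1}
Let $u\in C^2(M)$ satisfy $-\Delta u\ge f(u)$ in a Borel set $D\supset\overline B_R(x)$, and let $m=m_x$.
\begin{enumerate}
\item[(i).] If $r\le R$ is regular and $t=m(r)$, then $Z\cap\Psi^{-1}(x,t)$ is not empty. Each of its elements has the form $(y,r)$ with $d(x,y)=r$, and satisfies
\begin{equation}\label{k}
k_x(t)=m''(r)+f(t)\le\nabla^2u(y)(\nu,\nu)+f(t)\le(pH)(y).
\end{equation}
In particular, $k_x(t)^+\le N_D(x,t)$.
\item[(ii).] We have
\begin{equation}\label{pt}
P(x)\le\frac12m'(R)^2+F(m(R))+\int_{m(R)}^{u(x)}k_x(t)^+\,dt .
\end{equation}
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} 1. Let $v$ attain the minimum in \eqref{mv}, and write $\sigma(\rho)=\exp_x(\rho v)$ and $y=\sigma(r)$. The function $u\circ\sigma$ lies above $m$ and touches it at $r$, so that
\begin{equation}\label{touch}
(u\circ\sigma)'(r)=m'(r)<0,\qquad (u\circ\sigma)''(r)\ge m''(r).
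\end{equation}
Thus $y\in\cO$. A minimum point with nonzero gradient cannot lie in the open ball $B_r(x)$, and hence $d(x,y)=r$ and $|v|=1$.

For small $\delta>0$, the ball $\overline B_\delta(\sigma(r-\delta))$ is contained in $\overline B_r(x)$, and its boundary is smooth with outer normal $\dot\sigma(r)$ at $y$. Since $y$ minimizes $u$ on this ball, we get $\nu(y)=\dot\sigma(r)$. Consequently $\gamma_y(r)=x$ and $(y,r)\in Z\cap\Psi^{-1}(x,t)$.

Conversely, let $(y,s)\in Z\cap\Psi^{-1}(x,t)$. Then $m(s)=t$, so that $s=r$, and $y$ arises as above from $v=-\dot\gamma_y(r)$. The two inequalities in \eqref{k} now follow from \eqref{touch} and \eqref{pH}, respectively.

2. Let $q=-m'\ge0$. On $[0,R]$ the function $q$ is bounded and $q(r)+Cr$ is nondecreasing. For $r_1<r_2$ we thus have $q(r_2)\ge\big(q(r_1)-C(r_2-r_1)\big)^+$, which gives
\[
q(r_2)^2\ge q(r_1)^2-2C(\sup q)(r_2-r_1).
\]
Hence $E:=\frac12(m')^2+F(m)$ becomes nondecreasing on $[0,R]$ after adding a linear function. It follows that
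\[
E(R)-E(0)\ge\int_0^RE'\,dr=\int_0^Rm'\big(m''+f(m)\big)dr\ge-\int_0^R|m'|\big(m''+f(m)\big)^+dr .
\]
Since $E(0)=P(x)$, the substitution $t=m(r)$ yields \eqref{pt}. \qed

\medskip
The next lemma is the only point of this section at which the curvature enters.

\begin{lem}\label{lem2}
Let $u\in C^2(M)$, and let $D\subset M$ be a Borel set. Then $N_D$ is measurable and
\begin{equation}\label{HK}
\int_M\int_\R N_D(x,t)\,dt\,dx\le\frac{n-1}n\int_D|\nabla u|^2 .
\end{equation}
The Jacobian of $\Psi$ is positive at $(y,s)$ whenever $s<\ell(y)$. If $D=M$ and the two sides of \eqref{HK} are finite and equal, then
\begin{equation}\label{umb}
H>0\ \text{ a.e. in }\cO,\qquad \cA=\frac H{n-1}\,\mathrm{Id}\ \ \text{and}\ \ \Rm(\cdot,\nu)\nu=0\ \text{ everywhere in }\cO .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Fix $y\in\cO$ and consider the $C^2$ hypersurface $\Sigma=\cO\cap\{u=u(y)\}$. If $(y,s)\in Z$, then $B_s(\gamma_y(s))$ does not meet $\Sigma$, because a common point would be a local minimum of $u$ with nonzero gradient. Thus $\gamma_y|_{[0,s]}$ realizes the distance from $\Sigma$, and there is no focal point of $\Sigma$ along $\gamma_y$ for $s<\ell(y)$.

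In a parallel orthonormal frame of $\dot\gamma_y^\perp$, let $Y(s)$ be the matrix of Jacobi fields with $Y(0)=\mathrm{Id}$ and $Y'(0)=-\cA(y)$. Then $J(y,s):=\det Y(s)>0$ for $s<\ell(y)$, and the symmetric matrix $B=Y'Y^{-1}$ satisfies
\begin{equation}\label{ric}
B'+B^2+\Rm(\cdot,\dot\gamma_y)\dot\gamma_y=0 .
\end{equation}
Let $\mathring B$ be the trace-free part of $B$. Taking the trace in \eqref{ric}, we find for $j=J^{1/(n-1)}$ that
\begin{equation}\label{j}
(n-1)j''=-\big(|\mathring B|^2+\Ric(\dot\gamma_y,\dot\gamma_y)\big)j\le0,\qquad j(0)=1,\quad j'(0)=-\frac{H(y)}{n-1}.
\end{equation}
Therefore $0<j\le1-\frac{H(y)s}{n-1}$ for $s<\ell(y)$, which is the estimate of \cite{HK}. It implies that
\begin{equation}\label{ray}
H^+(y)\int_0^{\ell(y)}J(y,s)\,ds\le\frac{n-1}n .
\end{equation}

The differential of $\Psi$ at $(y,s)$ sends $e\perp\nu$ to $(Y(s)e,0)$ and $\partial_s$ to $(\dot\gamma_y(s),0)$. It sends $-\nu$ to a vector whose last component is $p(y)$. Hence the Jacobian of $\Psi$ equals $p(y)J(y,s)$. By the area formula, $N_D$ is measurable and
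\[
\int_M\int_\R N_D\,dt\,dx=\int_{D\cap\cO}p(y)^2H^+(y)\int_0^{\ell(y)}J(y,s)\,ds\,dy .
\]
Together with \eqref{ray}, this proves \eqref{HK}.

In the case of equality, \eqref{ray} is an equality for a.e.\ $y\in\cO$. For such $y$ we have $H(y)>0$ and $j=1-\frac{H(y)s}{n-1}$. Then \eqref{j} gives $\mathring B=0$, so that $B=(j'/j)\mathrm{Id}$ and $B'+B^2=0$. Setting $s=0$ here and in \eqref{ric}, we obtain the two identities in \eqref{umb} at $y$. They extend to all of $\cO$ by continuity. \qed

\medskip
We now combine the two lemmas and remove the smoothness assumption. For $R>0$ let
\[
\omega_R(x):=\frac{\big(m_x(R)-m_x(2R)\big)^2}{2R^2}+\max\big\{F(t):\ m_x(2R)\le t\le m_x(R)\big\},
\]
and for a compact set $K$ let $K_R:=\{x:d(x,K)\le R\}$.

\begin{prop}\label{prop1}
Let $f\in C(\R)$, and let $u\in C(M)\cap H^1_{loc}(M)$ satisfy $-\Delta u\ge f(u)$ weakly in $M$. Then for every compact set $K$ and every $R>0$,
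\begin{equation}\label{loc}
\int_K(P-\omega_R)^+\le\frac{n-1}n\int_{K_{2R}}|\nabla u|^2 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} 1. Suppose first that $u\in C^2(M)$, and assume the differential inequality only in $D=K_{2R}$. Given $x\in K$, choose $r\in[R,2R]$ such that $|m_x'(r)|\le(m_x(R)-m_x(2R))/R$. Lemma \ref{lem1}, applied with radius $r$, gives
\[
P(x)-\omega_R(x)\le\int_\R N_D(x,t)\,dt .
\]
The right hand side is nonnegative, and \eqref{loc} follows from \eqref{HK}.

2. In general, take $0\le\chi\in C_c^\infty(M)$ equal to $1$ near $K_{2R}$, and set $u_\tau=e^{\tau\Delta}(\chi u)$. These functions are smooth, and they converge to $\chi u$ uniformly and in $H^1(M)$ as $\tau\searrow0$. In the sense of distributions,
\[
-\Delta(\chi u)\ge\chi f(u)+z,\qquad z:=-2\langle\nabla\chi,\nabla u\rangle-u\Delta\chi .
\]
Since the heat kernel is positive, we get $-\Delta u_\tau\ge e^{\tau\Delta}(\chi f(u))+e^{\tau\Delta}z$. On $K_{2R}$ the first term tends uniformly to $f(u)$. The second tends uniformly to zero there, because $z\in L^1(M)$ has compact support disjoint from $K_{2R}$. Hence there are numbers $\eps_\tau\to0$ such that
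\[
-\Delta u_\tau\ge f(u_\tau)-\eps_\tau\quad\text{in }K_{2R}.
\]
We apply the first part to $u_\tau$, with $F(t)-\eps_\tau t$ in place of $F(t)$. As $\tau\searrow0$, the corresponding functions $\omega_R$ converge uniformly on $K$, and the functions $P$ converge in $L^1(K)$. This gives \eqref{loc}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}(i).} For every $x\in M$ we have $m_x(R)\to a$, and therefore $\omega_R(x)\to F(a)$, as $R\to\infty$. We apply Fatou's lemma in \eqref{loc} and then let $K$ exhaust $M$. \qed

\section{Analysis of the equality case in \eqref{main}}
This section is devoted to Theorem \ref{thm1}(ii). We first extract pointwise information from the equality, and then integrate it along the gradient lines of $u$.

\begin{lem}\label{lem3}
Under the assumptions of Theorem \ref{thm1}(ii), suppose that equality holds in \eqref{main}. Then \eqref{umb} holds, and at every point of $\cO$,
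\begin{equation}\label{par}
-\Delta u=f(u)\qquad\text{and}\qquad\nabla^2u(\nu,e)=0\ \text{ for all }e\perp\nu .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Since $m_x$ is bounded and monotone, $m_x'(R)\to0$ along some sequence $R\to\infty$. Lemma \ref{lem1} thus gives, for every $x\in M$,
\[
\big(P(x)-F(a)\big)^+\le\int_a^{u(x)}k_x(t)^+dt\le\int_\R N_M(x,t)\,dt .
\]
Equality in \eqref{main} therefore implies equality in \eqref{HK}, and hence \eqref{umb}. It also implies that for a.e.\ $x\in M$,
\begin{equation}\label{kN}
k_x(t)^+=N_M(x,t)\quad\text{for a.e. }t\in(a,u(x)).
\end{equation}

Let $\mathcal B$ be the Borel set of all $(y,s)\in Z$ such that $s<\ell(y)$, $H(y)>0$, and \eqref{par} fails at $y$. We claim that
\begin{equation}\label{claim}
(y,s)\in\mathcal B,\ \ \Psi(y,s)=(x,t),\ \ t\in T_x\quad\Longrightarrow\quad k_x(t)^+<N_M(x,t).
\end{equation}
Suppose that the conclusion fails. Since $0<(pH)(y)\le N_M(x,t)$, both inequalities in \eqref{k} are then equalities. The second one gives $-\Delta u=f(u)$ at $y$.

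To use the first one, let $G(r,v)=u(\exp_x(rv))$ for unit vectors $v\in T_xM$, and let $v_0=-\dot\gamma_y(s)$. The function $G(r,v)-m_x(r)$ is nonnegative, vanishes at $(s,v_0)$, and has a second order expansion there. The quadratic form in this expansion is nonnegative, and its $rr$-entry is zero. Hence its mixed entries vanish. This means that for every $w\perp v_0$,
\[
0=\partial_r\partial_wG(s,v_0)=\nabla^2u(y)\big(\nu,X(s)\big)+\big\langle\nabla u(y),X'(s)\big\rangle ,
\]
where $X$ is the Jacobi field along $r\mapsto\exp_x(rv_0)$ with $X(0)=0$ and $X'(0)=w$. The last term is zero, because $X'(s)\perp\nu$. Since $s<\ell(y)$, the geodesic $\gamma_y$ remains minimizing beyond $x$, so that $x$ and $y$ are not conjugate along it. Thus $X(s)$ ranges over all of $\nu^\perp$, and \eqref{par} holds at $y$. This contradiction proves \eqref{claim}.

The set $\Psi(\mathcal B)$ is measurable, as $\Psi$ is a $C^1$ map between manifolds of the same dimension. It is contained in $\{(x,t):a<t\le u(x)\}$. By \eqref{kN}, \eqref{claim} and Fubini's theorem, it has measure zero. Since the Jacobian of $\Psi$ is positive on $\mathcal B$, the set $\mathcal B$ has measure zero as well. Recalling that $\ell>0$ in $\cO$ and $H>0$ a.e.\ in $\cO$, we conclude that \eqref{par} holds a.e.\ in $\cO$, and hence everywhere in $\cO$. \qed

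\medskip
\noindent{\bf Proof of Theorem \ref{thm1}(ii).} Let first $u=\phi(|x|)$ be a decreasing solution in $\R^n$. Then $P'=-\frac{n-1}r(\phi')^2$, and $P\to F(a)$ along a sequence $r\to\infty$. Hence
\[
P(r)-F(a)=\int_r^\infty\frac{n-1}s\,\phi'(s)^2ds\ge0 .
\]
Multiplying by $r^{n-1}$ and using Fubini's theorem, we obtain equality in \eqref{main}. We now assume equality and prove the converse in three steps.

\medskip
\noindent{\em Step 1. Reduction to the radial equation.}
By \eqref{par}, $\nabla p$ is parallel to $\nu$ in $\cO$. Locally in $\cO$ we therefore have $p=\beta(u)$ for a positive $C^1$ function $\beta$. The unit field $\nu$ is then locally a gradient, so that its integral curves are geodesics. Moreover, \eqref{pH} gives $pH=(\beta\beta'+f)(u)$.

Choose a connected component $\Sigma$ of a set $\cO\cap\{u=t_0\}$ that contains a point where $H>0$. Both $p$ and $H$ are constant on $\Sigma$. In particular, $\Sigma$ is closed in $M$. Put
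\[
\rho:=\frac{n-1}{H|_\Sigma},\qquad \Phi(r,y):=\exp_y\big((r-\rho)\nu(y)\big)\quad\text{for } r\ge0,\ y\in\Sigma .
\]
Let $I_y\subset(0,\infty)$ be the largest interval containing $\rho$ on which $\Phi(r,y)\in\cO$. On $I_y$ the curve $\Phi(\cdot,y)$ is an integral curve of $\nu$. By \eqref{umb} and the Jacobi equation,
\begin{equation}\label{jac}
d_y\Phi(r,y)e=\frac r\rho\,e(r)\quad\text{for }e\in T_y\Sigma,\ r\in\overline{I_y},
\end{equation}
where $e(r)$ denotes the parallel transport of $e$. It follows that $H=\frac{n-1}r$ at $\Phi(r,y)$ for $r\in I_y$. Hence $\phi(r)=u(\Phi(r,y))$ satisfies $\phi'<0$ and
\begin{equation}\label{ode}
\phi''+\frac{n-1}r\phi'+f(\phi)=0\ \text{ in }I_y,\qquad\phi(\rho)=t_0,\quad\phi'(\rho)=-p|_\Sigma ,
\end{equation}
and $\phi'$ vanishes at any endpoint of $I_y$ that lies in $(0,\infty)$. Since $f$ is locally Lipschitz, neither $\phi$ nor $I:=I_y$ depends on $y$.

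\medskip
\noindent{\em Step 2. We have $I=(0,\infty)$.}
Suppose that $r_*\in(0,\infty)$ is an endpoint of $I$. Then $\phi'(r_*)=0$. Also $\kappa:=\phi''(r_*)=-f(\phi(r_*))$ is not zero, since otherwise $\phi$ would be constant by uniqueness for \eqref{ode}.

By \eqref{jac}, $\Phi(r_*,\cdot)$ is a $C^1$ immersion with the $C^1$ unit normal $\partial_r\Phi$. A small piece $\Gamma$ of its image is thus a $C^2$ hypersurface. Let $d_\Gamma$ be the signed distance to $\Gamma$ that increases in the direction $\partial_r\Phi$. Letting $r\to r_*$ within $I$, we find that on $\Gamma$,
\[
\Delta d_\Gamma=\frac{n-1}{r_*},\qquad\nabla u=0,\qquad\nabla^2u=\kappa\,\nabla d_\Gamma\otimes\nabla d_\Gamma .
\]
Therefore $\nabla u=\kappa\,d_\Gamma\nabla d_\Gamma+o(d_\Gamma)$ near $\Gamma$.

Consider the side of $\Gamma$ on which $\kappa\,d_\Gamma>0$. Close to $\Gamma$ it lies in $\cO$, and there $\nu=-\nabla d_\Gamma+o(1)$ as $d_\Gamma\to0$. Hence the integral curve of $\nu$ through a point of this side, close to a fixed interior point of $\Gamma$, reaches $\Gamma$ in a short positive or negative time and meets it orthogonally. Since this curve is a geodesic, $\nu=-\nabla d_\Gamma$ holds exactly at such points. Thus $H=-\Delta d_\Gamma<0$ in a nonempty open subset of $\cO$, which contradicts \eqref{umb}.

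\medskip
\noindent{\em Step 3. The manifold is Euclidean.}
By \eqref{jac} at $r=0$, the map $\Phi(0,\cdot)$ is constant. Call its value $o$. The closed set $\Sigma$ lies in $\overline B_\rho(o)$, and it is therefore compact. Let $v(y):=\partial_r\Phi(0,y)$, which belongs to the unit sphere of $T_oM$. Differentiating \eqref{jac} at $r=0$ gives $|dv(e)|=|e|/\rho$. So $v$ is a local diffeomorphism from a compact manifold into a connected one, and hence it is onto.

Since $\exp_o(rv(y))=\Phi(r,y)$, we deduce from \eqref{jac} that $\exp_o:T_oM\to M$ is a local isometry, and hence a covering map. Moreover, $u(\exp_o\xi)=\phi(|\xi|)$ is strictly decreasing in $|\xi|$, so that $o$ has only one preimage. Thus $\exp_o$ is an isometry and $u$ is radial and strictly decreasing. Finally, $u$ solves \eqref{eq} in $M\setminus\{o\}$ by \eqref{par}, and at $o$ by continuity. \qed

\section{Proof of Theorem \ref{thm2}}
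In this section we apply \eqref{main} to construct ground states. We assume throughout that $n\ge3$ and that $(E)$ and $(F)$ hold.

We start with the geometric facts that we need. Since $\Ric\ge0$, any subset of $M$ is covered by balls of a given radius $R$ that are centered in it and overlap at most $C_n$ times. Buser's inequalities \cite{Bu} give, for every ball $B$ of radius $R$,
\begin{equation}\label{buser}
\min\big\{|\Omega\cap B|,|B\setminus\Omega|\big\}\le C_nR\Per(\Omega;B),\qquad\int_B|z-z_B|^2\le C_nR^2\int_B|\nabla z|^2,
\end{equation}
where $z_B$ is the mean value of $z$ on $B$. By $(E)$ we have $\inf_x|B_1(x)|>0$, and hence (see \cite{SC})
\begin{equation}\label{sob}
\|z\|_{L^{2^*}(B_1(x))}\le C\|z\|_{H^1(B_1(x))}\ \text{ for all }x\in M,\qquad\|z\|_{L^{2^*}(M)}\le C\|z\|_{H^1(M)} .
\end{equation}
We also have
\begin{equation}\label{vol}
\lim_{R\to\infty}\ \inf_{x\in M}\frac{|B_R(x)|}R=\infty .
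\end{equation}
Indeed, given $r>0$, assumption $(E)$ yields $|B_r(y)|\ge c_nr^n$ for all $y$ outside a compact set. Along a ray issuing from $x$ we can place at least $\frac R{2r}-C_r$ disjoint balls of radius $r$ inside $B_R(x)$, with centers outside that set, where $C_r$ does not depend on $x$. The lower limit in \eqref{vol} is thus at least $c_nr^{n-1}/2$ for every $r$.

Next we introduce the approximating problems. Fix $b,\delta>0$ such that $f(t)\le-bt$ for $0\le t\le2\delta$. Let $f_1=(f+bt)^+$ and $f_2=(f+bt)^-$ for $t\ge0$, extend both by zero to $t<0$, and let $F_i(t)=\int_0^tf_i$. Then $f_1$ vanishes on $[0,2\delta]$, and for every $\eps>0$,
\begin{equation}\label{f1}
0\le F_1(t)+tf_1(t)\le\min\big\{C|t|^{2^*},\ \eps|t|^{2^*}+C_\eps|t|^{2+4/n}\big\}.
\end{equation}
Writing $\|u\|^2=\int_M(|\nabla u|^2+bu^2)$, we consider the $C^1$ functionals
\[
S_\lam(u):=\frac12\|u\|^2+\int_MF_2(u)-\lam\int_MF_1(u),\qquad u\in H^1(M),\quad\lam\in[\lam_0,1].
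\]
Here $\lam_0\in(0,1)$ is so close to $1$ that all the functions $f^\lam:=f-(1-\lam)f_1$ satisfy $(F)$. Let $F^\lam\le F$ denote their primitives. For $u\ge0$ we have $S_\lam(u)=\int_M(\frac12|\nabla u|^2-F^\lam(u))$, and in particular $S_1(u)=S(u)$.

Let $u\ne0$ be a critical point of $S_\lam$. Testing with $u^-$ shows that $u\ge0$, so that $-\Delta u=f^\lam(u)$. By elliptic regularity and the strong maximum principle, $u$ is positive and of class $C^1$. Since $M$ has infinite volume, $\inf u=0$. Testing with $u$ and using \eqref{sob} and \eqref{f1}, we also find
\begin{equation}\label{low}
\|u\|^2\le\int_Muf_1(u)\le C\|u\|^{2^*},\quad\text{and hence}\quad\|u\|\ge\delta_0>0 .
\end{equation}
The same facts hold on $\R^n$. The following a priori estimate takes the place of the Ambrosetti--Rabinowitz condition.

\begin{prop}\label{prop2}
Every critical point $u$ of $S_\lam$ satisfies
\begin{equation}\label{act}
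S_\lam(u)\ge\frac1n\int_M|\nabla u|^2 .
\end{equation}
If moreover $S_\lam(u)\le c$, then $\|u\|\le C$, where $C$ depends only on $M$, $f$ and $c$.
\end{prop}

\noindent{\bf Proof.} Inequality \eqref{act} is \eqref{pohM} for $f^\lam$, with $a=0$. Now let $S_\lam(u)\le c$. Then $\int_M|\nabla u|^2\le nc$, and \eqref{main} gives
\[
\int_MF^\lam(u)^+\le(n-1)c,\qquad\int_MF^\lam(u)^-\le S_\lam(u)+\int_MF^\lam(u)^+\le nc .
\]
Since $F^\lam(t)\le-\frac b2t^2$ for $0\le t\le2\delta$, it follows that
\begin{equation}\label{small}
\int_{\{u\le2\delta\}}u^2\le\frac{2nc}b .
\end{equation}
In particular, the volume of $\{\delta/2<u<\delta\}$ is bounded. By the coarea formula and the Cauchy--Schwarz inequality, there is $t\in(\delta/2,\delta)$ such that $\Omega=\{u>t\}$ satisfies $\Per(\Omega)\le C_1$, where $C_1$ depends only on $n$, $f$ and $c$.

Using \eqref{vol}, fix $R$ such that $|B_R(x)|>2C_nC_1R$ for all $x\in M$. By the first inequality in \eqref{buser}, the continuous function
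\[
x\longmapsto\frac{|\Omega\cap B_R(x)|}{|B_R(x)|}
\]
never takes the value $\frac12$. It tends to zero at infinity, because $|\Omega|<\infty$. As $M$ is connected, it is less than $\frac12$ everywhere. Thus $z=(u-t)^+$ vanishes on at least half of every ball $B$ of radius $R$, and the second inequality in \eqref{buser} gives $\int_Bz^2\le CR^2\int_B|\nabla z|^2$. Summing over a covering, we obtain $\int_Mz^2\le C$. Since $u\le2z$ on $\{u>2\delta\}$, this bound and \eqref{small} complete the proof. \qed

\medskip
Below the Euclidean level $c_0$, compactness follows from Lions' method \cite{Li} and \eqref{act}.

\begin{lem}\label{lem4}
Let $\lam_k\to\lam$ in $[\lam_0,1]$, and let $\{u_k\}$ be bounded in $H^1(M)$. Suppose that
\[
S_{\lam_k}'(u_k)\to0,\qquad S_{\lam_k}(u_k)\to c<c_0,\qquad\liminf_{k\to\infty}\|u_k\|>0 .
\]
Then $S_\lam$ has a critical point $u\ne0$ with $S_\lam(u)\le c$.
\end{lem}

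\noindent{\bf Proof.} We pass to subsequences without comment. Let $u$ be the weak limit of $u_k$, which is a critical point of $S_\lam$.

Let $\{x_k\}$ be a sequence of points that tends to infinity. By $(E)$ there are embeddings $\Theta_k$, defined on balls that exhaust $\R^n$, such that $\Theta_k(0)=x_k$ and $\Theta_k^*g\to g_{\R^n}$ uniformly. Then $u_k\circ\Theta_k$ converges weakly in $H^1_{loc}(\R^n)$ to a nonnegative solution $w\in H^1(\R^n)$ of $-\Delta w=f^\lam(w)$. We call $w$ a profile of $\{x_k\}$.

If $w\ne0$, then \eqref{poh} for $f^\lam$ gives $\frac{n-2}2\int|\nabla w|^2=n\int F^\lam(w)\le n\int F(w)$. Hence $w(\cdot/\sigma)$ satisfies \eqref{poh} for some $\sigma\in(0,1]$, and Theorem A yields
\begin{equation}\label{bub}
\int_{\R^n}\Big(\frac12|\nabla w|^2-F^\lam(w)\Big)=\frac1n\int_{\R^n}|\nabla w|^2\ge c_0 .
\end{equation}

We now select sequences $\{x_k^1\},\{x_k^2\},\dots$ one after another, such that each tends to infinity, $d(x^i_k,x^j_k)\to\infty$ for $i\ne j$, and the profiles $w^1,w^2,\dots$ are nonzero. By \eqref{low} on $\R^n$ and the boundedness of $\{u_k\}$, after $L\ge0$ steps no further selection is possible along any subsequence. Fix $o\in M$, and put $x_k^0=o$ and
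\[
D_{k,R}:=M\setminus\bigcup_{j=0}^LB_R(x_k^j).
\]
Then
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\sup_{x\in D_{k,R}}\|u_k\|_{L^2(B_1(x))}=0,
\]
since otherwise a diagonal argument would produce one more nonzero profile. By \eqref{sob} and H\"older's inequality,
\[
\int_{B_1(x)}|u_k|^{2+4/n}\le C\|u_k\|_{L^2(B_1(x))}^{4/n}\|u_k\|^2_{H^1(B_1(x))}.
\]
Summing over a covering of $D_{k,R}$ and using \eqref{f1}, we obtain
\begin{equation}\label{van}
\lim_{R\to\infty}\limsup_{k\to\infty}\int_{D_{k,R}}\big(F_1(u_k)+u_kf_1(u_k)\big)=0 .
\end{equation}

On the balls $B_R(x_k^j)$, the integrals of $F_1(u_k)$ and $u_kf_1(u_k)$ pass to the limit by \eqref{f1} and Rellich's theorem. The other terms of $S_{\lam_k}$ have nonnegative densities and are lower semicontinuous. Combining this with \eqref{bub} and \eqref{van}, we get
\[
c\ge S_\lam(u)+\sum_{j=1}^L\int_{\R^n}\Big(\frac12|\nabla w^j|^2-F^\lam(w^j)\Big)\ge S_\lam(u)+Lc_0 .
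\]
Thus $S_\lam(u)\le c$. Since $S_\lam(u)\ge0$ by \eqref{act} and $c<c_0$, we also have $L=0$. If $u=0$, then \eqref{van} would give $\|u_k\|^2\le\int_Mu_kf_1(u_k)+o(1)\to0$, contrary to our assumption. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.} In view of Theorem A, we may assume that $M$ is not isometric to $\R^n$. We have to show that $c(M)$ is attained and that $0<c(M)<c_0$.

\medskip
\noindent{\em Step 1. A mountain pass below the level $c_0$.}
Let $Q=Q(r)$ be the ground state in Theorem A, and let $P_Q=\frac12(Q')^2+F(Q)$. Since $P_Q'=-\frac{n-1}r(Q')^2$ and $P_Q(\infty)=0$, we have $P_Q\ge0$. Integrating
\[
(r^nP_Q)'=r^{n-1}\Big(nF(Q)-\frac{n-2}2(Q')^2\Big),
\]
we therefore get
\begin{equation}\label{part}
\int_{\{|\xi|<\varrho\}}F(Q)\ge\frac{n-2}{2n}\,\alpha(\varrho),\qquad\alpha(\varrho):=\int_{\{|\xi|<\varrho\}}|\nabla Q|^2,\qquad0<\varrho\le\infty .
\end{equation}
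Since $Q$ is positive and tends to zero, $\alpha(\varrho)<\alpha(\infty)=nc_0$ for all finite $\varrho$.

Fix $o\in M$. By the Bishop--Gromov theorem, there is a nonincreasing function $\theta>0$ with $\theta(0+)=1$ such that
\[
\int_M\psi(d(o,x))\,dx=\int_{\R^n}\psi(|\xi|)\,\theta(|\xi|)\,d\xi\quad\text{for all }\psi\ge0,
\]
and $\theta\not\equiv1$ because $M$ is not Euclidean. Hence $\theta(r)=\mu((r,\infty])$ for a.e.\ $r$, where $\mu$ is a probability measure on $(0,\infty]$ with $\mu((0,\infty))>0$.

Let $Q_\sigma(x)=Q(d(o,x)/\sigma)$ for $\sigma>0$, and let $Q_0=0$. Since $\theta\le1$, the path $\sigma\mapsto Q_\sigma$ is continuous in $H^1(M)$. Fubini's theorem and \eqref{part} give
\[
S(Q_\sigma)\le\Big(\frac{\sigma^{n-2}}2-\frac{n-2}{2n}\sigma^n\Big)\int\alpha(R/\sigma)\,d\mu(R).
\]
The first factor is at most $\frac1n$, and it is negative for $\sigma=2$. The integral equals $\sigma^{2-n}\int_M|\nabla Q_\sigma|^2>0$, and it is less than $nc_0$. Hence $S(Q_2)<0$, and $S(Q_\sigma)<c_0$ for all $\sigma\in[0,2]$. After moving $\lam_0$ closer to $1$, we find $c_1<c_0$ such that
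\begin{equation}\label{mp}
S_\lam(Q_2)<0\quad\text{and}\quad\max_{0\le\sigma\le2}S_\lam(Q_\sigma)\le c_1\qquad\text{for all }\lam\in[\lam_0,1].
\end{equation}

\medskip
\noindent{\em Step 2. Existence of a positive solution.}
Let $b_\lam$ be the infimum, over all paths in $H^1(M)$ from $0$ to $Q_2$, of the maximum of $S_\lam$ along the path. From $S_\lam(u)\ge\frac12\|u\|^2-C\|u\|^{2^*}$ and \eqref{mp} we get $0<b_\lam\le c_1$.

We recall \cite[Theorem 1.1]{J}. Suppose that $A-\lam B$ is a family of $C^1$ functionals on a Banach space, where $\lam$ ranges over an interval of positive numbers, $B\ge0$, and $A(u)\to\infty$ as $\|u\|\to\infty$. Suppose also that for every $\lam$ the mountain pass level between two fixed points exceeds the values at those points. Then for a.e.\ $\lam$ there is a bounded Palais--Smale sequence at that level.

This result applies to $S_\lam$. Since $b_\lam>0$, the resulting Palais--Smale sequences stay away from zero. By Lemma \ref{lem4}, there are $\lam_k\nearrow1$ and critical points $u_k\ne0$ of $S_{\lam_k}$ with $S_{\lam_k}(u_k)\le c_1$. By Proposition \ref{prop2} and \eqref{low}, we have $S_{\lam_k}(u_k)\ge0$ and $\delta_0\le\|u_k\|\le C$. Applying Lemma \ref{lem4} to a subsequence of $\{u_k\}$, we obtain a positive $H^1$ solution of \eqref{eq} with action at most $c_1$. Therefore $c(M)\le c_1<c_0$.

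\medskip
\noindent{\em Step 3. Existence of a ground state.}
By \eqref{act} we have $c(M)\ge0$. Let $u_k$ be positive $H^1$ solutions of \eqref{eq} with $S(u_k)\to c(M)$. As in Step 2, they satisfy $\delta_0\le\|u_k\|\le C$. Lemma \ref{lem4}, with $\lam_k=1$, provides a positive solution $u$ with $S(u)\le c(M)$. Thus $u$ is a ground state, and \eqref{act} gives $c(M)\ge\frac1n\int_M|\nabla u|^2>0$. \qed

\end{document}
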